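# Low-Order Models of Relaxation Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A relaxation system has an impulse response that mixes real exponentials with positive semidefinite matrix weights. For scalar systems, it is classical that the best least-squares approximation of a given order is again a relaxation system. This paper settles the multivariable case. For any number of channels and any reduced order, every stationary point of the unconstrained $H_2$ problem is a relaxation system and an orthogonal compression of the target. Moreover, any stable model can be replaced, without knowledge of the target, by a relaxation system of no larger order that fits every relaxation target at least as well. Both results also hold for the Gaussian likelihood. In particular, the best $d$-state VARMA approximation to a process with completely monotone autocovariances consists of at most $d$ independent AR(1) factors and white noise. It matches the true covariance matrix and never overstates the long-run covariance matrix.

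## 1 Introduction

Diffusion equations with collocated inputs and outputs, resistor–capacitor networks, and reversible Markov processes share a common structure. Their responses, or their autocovariances, are mixtures of decaying exponentials with positive semidefinite weights. A low-order model fitted to such a system without constraints is free to abandon this structure. It may have complex poles or Jordan blocks, and it may let channel $i$ affect channel $j$ differently from how $j$ affects $i$. Does an optimal model ever use this freedom?

If it did, structure-preserving methods would give up accuracy, and unconstrained methods could return unphysical models even when they succeed. Symmetry of the target does not decide the question, because systems of a given order do not form a convex set. Averaging a transfer function with its transpose generally doubles its order and leaves its complex poles in place.

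This paper shows that the answer is no, for both the $H_2$ error and the Kullback–Leibler divergence rate. The conclusion covers every stationary point, including local minima and saddle points. The target may be infinite-dimensional and may have long memory.

The argument averages realizations instead of transfer functions. I put the model in balanced coordinates and move it along the straight line toward its adjoint realization. Each loss is the sum of a term that is linear in the target and a term that depends only on the model. The first term improves toward the midpoint of the line, for all relaxation targets at once. The second is controlled by a matrix inequality that is concave along the line. Balancing ensures that a single matrix satisfies this inequality at both endpoints.

**Related Literature.** Relaxation systems were introduced into systems theory by Willems (1972). The closest results concern scalar $H_2$ approximation with real coefficients. There, stationary points are multipoint Padé approximants, and orthogonal polynomials show that approximants of a Markov (or Stieltjes) function have real poles and positive residues. See Baratchart and Wielonsky (1993) and Baratchart, Stahl, and Wielonsky (2001). Flagg, Beattie, and Gugercin (2012) use the corresponding state-space fact to analyze the iterative rational Krylov algorithm for scalar symmetric systems.

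With several channels, the first-order conditions (Wilson, 1970; Van Dooren, Gallivan, and Absil, 2008) involve left and right tangential directions. The scalar argument gives no reason for these directions to agree. Existing multivariable work imposes symmetry on the reduced model (Benner and Breiten, 2014; Sato and Sato, 2018) or shows that particular algorithms preserve it (Liu, Sreeram, and Teo, 1998; Reiter and Werner, 2026). I know of no earlier proof that the unconstrained optimum is symmetric.

For the likelihood criterion, Molavi (2022) characterizes the best one-state model with independent state and measurement noises. He also characterizes the best Markovian $d$-state model when the lag-one autocovariance is symmetric, and proves in both cases that the model matches the true covariance matrix. The same identity is part of Theorem 4 below. The models considered here need not be Markovian, and independence of the noises is a conclusion.

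The tools are standard. Balancing is due to Moore (1981) and, for spectral densities, to Desai and Pal (1984). Lemma 2 is a variant of the fact that a skew-adjoint perturbation lowers the Hermitian part of an inverse, familiar from nonreversible sampling (Duncan, Lelièvre, and Pavliotis, 2016). Lemma 3 is a Loewner-matrix argument in the manner of Mayo and Antoulas (2007).

**Outline.** Section 2 sets up the two approximation problems, and Section 3 states the main results. Section 4 draws out their implications for time series. Section 5 treats continuous-time and bilinear systems, and Section 6 concludes. The appendix contains the proofs.

## 2 Framework

An asterisk denotes the adjoint, $\|\cdot\|_F$ the Frobenius norm, and $\succeq$ the semidefinite order. An integral with no indicated measure is the average over the circle $|z|=1$.

### 2.1 Relaxation Sequences

A sequence $(H_l)_{l\ge1}$ of $n\times n$ matrices is a *relaxation sequence* if

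$$H_l=B^*A^{l-1}B, \tag{1}$$

where $A$ is a self-adjoint operator on a Hilbert space $\mathcal H$ with $\|A\|\le1$, and $B$ is a linear map from $n$-dimensional space into $\mathcal H$. Equivalently, $H_l=\int_{-1}^1x^{l-1}d\mu(x)$ for a finite positive semidefinite matrix measure $\mu$.

A *compression* of order $r$ is a sequence

$$B^*\Pi(\Pi^*A\Pi)^{l-1}\Pi^*B,\qquad l\ge 1, \tag{2}$$

where $\Pi$ is an isometry from $r$-dimensional space into $\mathcal H$. Every compression is itself a relaxation sequence.

### 2.2 Low-Order Systems

A *system* of order $r$ is a triple $\theta=(F,G,C)$ of matrices of sizes $r\times r$, $r\times n$, and $n\times r$. The matrix $F$ is required to be *stable*, meaning that its spectral radius is less than one. The impulse response and transfer function are

$$J_l=CF^{l-1}G,\qquad J(z)=C(zI-F)^{-1}G.$$

The system is *symmetric* if $F=F^*$ and $G=C^*$. It is *minimal* if it is controllable and observable.

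### 2.3 Two Criteria of Fit

**Least squares.** For a square-summable target $(H_l)$, the squared $H_2$ error is

$$\mathcal L(\theta)=\sum_{l\ge1}\|H_l-J_l\|_F^2.$$

The scalars in this problem may be real or complex.

**Likelihood.** In this problem all parameters are real. Let $y_t$ be a mean-zero stationary process with autocovariances $\Gamma_l=\mathbb E[y_{t+l}y_t^*]$ and spectral density $\Phi(z)\sim\sum_l\Gamma_lz^{-l}$. A *$d$-state model* is a pair $(\Psi_0,\theta)$, with $\Psi_0$ symmetric and $\theta$ a system of order at most $d$, such that

$$\Psi(z)=\Psi_0-J(z)-J(z)^*\succ0\qquad\text{for }|z|=1.$$

It represents the Gaussian process with spectral density $\hat\Phi=\Psi^{-1}$, whose autocovariances are denoted by $\hat\Gamma_l$. By spectral factorization, these processes are exactly the VARMA processes of McMillan degree at most $d$ that are stable and have a stable inverse. The loss is

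$$\mathcal K(\Psi_0,\theta)=\frac12\int\big(\operatorname{tr}\Phi\Psi-\log\det\Psi\big)
=\frac12\operatorname{tr}\Gamma_0\Psi_0-\sum_{l\ge1}\operatorname{tr}\Gamma_l^*J_l-\frac12\int\log\det\Psi. \tag{3}$$

Up to a constant, this is the expected negative Gaussian log-likelihood per observation. When the true entropy rate is finite, it is therefore the Kullback–Leibler divergence rate up to a constant.

Both parameter sets are open at each fixed order. A *stationary point* is a point at which the derivative of the loss in all parameters vanishes.

It suffices to study minimal stationary points. A change of coordinates preserves stationarity. The Kalman decomposition puts any system in a block triangular form whose transfer function is that of its minimal block, and this remains true when that block is perturbed. Hence the minimal block of a stationary point is stationary.

## 3 Characterization of Optimal Models

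### 3.1 Symmetrization

Given $\theta=(F,G,C)$, define

$$S=\tfrac12(F+F^*),\quad \Omega=\tfrac12(F-F^*),\quad g=\tfrac12(G+C^*),\quad e=\tfrac12(G-C^*),$$

and, for $u\in[-1,1]$,

$$\theta_u=(F_u,G_u,C_u)=\big(S+u\Omega,\;g+ue,\;(g-ue)^*\big).$$

This line joins the adjoint realization $\theta_{-1}=(F^*,C^*,G^*)$ to $\theta_1=\theta$. Its midpoint $\theta_0$ is symmetric. The construction depends on the state coordinates, and in arbitrary coordinates $S$ need not even be stable. Each criterion comes with its own choice of coordinates.

### 3.2 Least-Squares Approximation

The Gramians of a minimal system are the positive definite solutions of

$$P=FPF^*+GG^*,\qquad Q=F^*QF+C^*C.$$

A change of coordinates $T$ sends them to $TPT^*$ and $T^{-*}QT^{-1}$. One can therefore choose coordinates in which $P=Q=\Sigma$. The system is then *balanced*.

**Theorem 1 (dominance).** *Let $\theta$ be minimal and balanced. Then $F_u$ is stable for every $u\in[-1,1]$. For every square-summable relaxation sequence $(H_l)$,*

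$$\mathcal L(\theta_0)\le\mathcal L(\theta)-\operatorname{tr}(e^*\Sigma e) \tag{4}$$

*and*

$$\frac{d}{du}\mathcal L(\theta_u)\Big|_{u=1}\ \ge\ 4\operatorname{tr}(e^*\Sigma e)+2\operatorname{tr}(\Sigma\Omega\Sigma\Omega^*). \tag{5}$$

The system $\theta_0$ is computed from $\theta$ alone, by solving two Lyapunov equations and changing coordinates. Thus a stable model produced by any method, possibly from noisy data, can be turned into a relaxation system without increasing its order or its true error.

The right side of (5) vanishes only when $\theta$ is symmetric. This leads to the characterization of stationary points.

**Theorem 2.** *Let $(H_l)$ be a square-summable relaxation sequence.*

*(a) Every minimal stationary point of $\mathcal L$ is symmetric in balanced coordinates, and its impulse response is a compression (2) of the target.*

*(b) For every $d$, the minimum of $\mathcal L$ over all systems of order at most $d$ is attained. Every minimizer has an impulse response of the form*

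$$J_l=\sum_{i=1}^r a_i^{\,l-1}b_ib_i^*,\qquad r\le d,\quad a_i\in(-1,1).$$

No assumption is made on the poles of the candidate. Complex poles, Jordan blocks, and non-Hermitian or indefinite residues are all excluded by stationarity alone.

### 3.3 Likelihood Approximation

For the likelihood, the Gramians are replaced by solutions of Riccati equations. I use the following standard form of the spectral factorization theorem (Faurre, 1976; Anderson and Moore, 1979, Chapter 9).

**Fact 1.** *Let $(\Psi_0,\theta)$ be a model with $\theta$ minimal. There exist $P\succ0$, a matrix $L$, and an invertible $n\times n$ matrix $N$ such that*

$$\begin{pmatrix}P-FPF^*&G+FPC^*\\ G^*+CPF^*&\Psi_0-CPC^*\end{pmatrix}=\begin{pmatrix}L\\N\end{pmatrix}\begin{pmatrix}L\\N\end{pmatrix}^* \tag{6}$$

*and $W(z)=N-C(zI-F)^{-1}L$ is invertible for $1\le|z|\le\infty$. These properties determine $P$. Moreover, $\Psi=WW^*$ on the circle, and $\int\log\det\Psi=\log\det NN^*$.*

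The pair $(\Psi_0,\theta_{-1})$ is also a model, since it replaces $\Psi(z)$ by its transpose. Let $Q$ be the matrix that Fact 1 assigns to it. The matrices $P$ and $Q$ transform as the Gramians do, so one can again arrange that $P=Q=\Sigma$. Call the model *stochastically balanced* in this case.

**Theorem 3 (dominance in likelihood).** *Let $(\Psi_0,\theta)$ be minimal and stochastically balanced. Then $(\Psi_0,\theta_u)$ is a model for every $u\in[-1,1]$. Whenever $(\Gamma_l)_{l\ge1}$ is a relaxation sequence,*

$$\mathcal K(\Psi_0,\theta_0)\le\mathcal K(\Psi_0,\theta)$$

*and*

$$\frac{d}{du}\mathcal K(\Psi_0,\theta_u)\Big|_{u=1}\ \ge\ \int\operatorname{tr}\big(\Psi^{-1}\Delta\Sigma\Delta^*\big),
\qquad \Delta(z)=e^*-C(zI-F)^{-1}\Omega. \tag{7}$$

**Theorem 4.** *Suppose $(\Gamma_l)_{l\ge1}$ is a relaxation sequence.*

*(a) At every stationary point of $\mathcal K$, $\hat\Gamma_0=\Gamma_0$ and $(\hat\Gamma_l)_{l\ge1}$ is a compression of $(\Gamma_l)_{l\ge1}$. The order of the compression is the minimal order of the model. In particular, the fitted Gaussian process is time-reversible.*

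*(b) If $\Phi\succeq cI$ for some $c>0$, then for every $d$ the minimum of $\mathcal K$ over $d$-state models is attained.*

One might expect time-reversibility of the true process to be enough for part (a). The next example shows that it is not.

**Example 1.** Let $y_t$ be a bivariate Gaussian VAR(1) with $\Gamma_0=I$ and $\Gamma_1=\operatorname{diag}(\rho,-\rho)$, where $0<\rho<1$. This process is time-reversible.

A one-state model forecasts $y_{t+1}$ by a fixed vector times a scalar function $\xi_t$ of the past, which can be normalized to have unit variance. The vector
$$m=\operatorname{Cov}(y_{t+1},\xi_t)=\Gamma_1\operatorname{Cov}(y_t,\xi_t)$$
has norm at most $\rho$, and the forecast-error covariance is at least $I-mm^*$. Hence $2\mathcal K\ge n+\log(1-\rho^2)$ for every one-state model.

Let $k=(1,1)^*/\sqrt2$. The bound is attained by the one-state model $y_{t+1}=\Gamma_1kk^*y_t+\varepsilon_{t+1}$ with innovation covariance $I-\Gamma_1kk^*\Gamma_1$. This optimal model has $\hat\Gamma_1=\Gamma_1kk^*$, which is not symmetric.

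## 4 Implications for Time Series

Call the process *completely monotone* if $\Gamma_0\succ0$ and

$$\Gamma_l=\int_{[0,1)}x^l\,d\mu(x),\qquad l\ge0,$$

for a positive semidefinite matrix measure $\mu$. This class contains linear combinations of independent AR(1) processes with nonnegative coefficients and of independent long-memory fractional noises. It also contains centered square-integrable functions of ergodic reversible diffusions sampled at regular intervals, provided their covariance is nonsingular. The process need not be Gaussian.

**Corollary 1 (factor structure).** *If the true process is completely monotone, a best $d$-state model exists. Every stationary point among $d$-state models, and hence every best one, has a representation*

$$y_t=\sum_{i=1}^rq_if_{it}+v_t,\qquad r\le d.$$

*Here the $f_{it}$ are independent unit-variance Gaussian AR(1) processes with coefficients $1>a_1\ge\dots\ge a_r>0$, and $v_t$ is independent Gaussian white noise, possibly degenerate.*

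General VARMA models allow oscillating modes, leads and lags between variables, and correlation between state and measurement noise. For this class of processes, none of these features improves the best attainable fit, at any order.

The errors of the fitted model also have a definite sign. For the operator $A$ in (1), let $\lambda_i$ be the supremum, over $i$-dimensional subspaces, of the minimum of $\langle x,Ax\rangle$ over unit vectors $x$ in the subspace. In finite dimensions, $\lambda_i$ is the $i$th largest eigenvalue of $A$.

**Corollary 2 (understated persistence).** *In the setting of Corollary 1, $a_i\le\lambda_i$ for every $i\le r$. If the true autocovariances are summable, then*

$$\sum_{l\in\mathbb Z}\hat\Gamma_l\ \preceq\ \sum_{l\in\mathbb Z}\Gamma_l.$$

Eigenvalue bounds of this kind are known for models constructed by projection (Noé and Nüske, 2013). The corollary shows that they also hold for hidden-state models fitted by unconstrained Gaussian likelihood. At the population level, such a model never overstates the asymptotic variance of the sample mean in any direction.

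## 5 Extensions

**Continuous time.** Let $H(s)=\int_{(0,\infty)}(s+\lambda)^{-1}d\mu(\lambda)$, where $\mu$ is a positive semidefinite matrix measure and $\int(1+\lambda)^{-1}d\mu(\lambda)$ is finite. Suppose $H$ belongs to $H_2$ of the right half-plane. This covers every stable state-space symmetric system.

**Proposition 1.** *Consider $H_2$ approximation of such an $H$ by stable, strictly proper systems of order at most $d$. The minimum is attained, and every stationary point has transfer function*

$$\sum_{i=1}^r\frac{b_ib_i^*}{s+\sigma_i},\qquad r\le d,\quad \sigma_i>0.$$

*For every candidate, there is a system of this form, with no larger order, whose error is no larger for every such $H$.*

Systems of this form are passive. Constraining the reduced model to be passive or symmetric therefore leaves the optimal error unchanged.

**Bilinear systems.** Replace $F$ by matrices $F_1,\dots,F_m$. For a word $w=w_1\cdots w_l$, including the empty word, set $J_w=CF_{w_1}\cdots F_{w_l}G$. Call the system stable if the map $P\mapsto\sum_kF_kPF_k^*$ has spectral radius less than one. The loss $\sum_w\|H_w-J_w\|_F^2$ is the squared $H_2$ error for discrete-time bilinear systems. For $n=1$, it is also the squared $\ell^2$ error for weighted automata. The Gramian equations now carry a sum over $k$, and symmetrization is applied to each $F_k$.

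**Proposition 2.** *Let $H_w=B^*A_{w_1}\cdots A_{w_l}B$ come from a finite-dimensional stable system with every $A_k$ self-adjoint. Then Theorem 1 holds with $\Omega\Sigma\Omega^*$ replaced by $\sum_k\Omega_k\Sigma\Omega_k^*$. Consequently, every minimal stationary point is symmetric in balanced coordinates.*

## 6 Conclusion

For relaxation targets, unconstrained and structure-preserving approximation have the same solutions, under both least squares and Gaussian likelihood. The search can be restricted to at most $d$ real poles and $d$ vectors, together with $\Psi_0$ in the likelihood problem.

This restricted problem is still nonconvex. The results do not assert that its minimizer is unique or that it can be found efficiently. Whether the same structure holds for the $H_\infty$ error with several channels is not addressed here.

## Appendix: Proofs

### Proof of Theorem 1

The first two lemmas are used for both criteria.

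**Lemma 1.** *Suppose $F$ is stable, $\Sigma\succ0$, $|u|<1$, and*
$$\Sigma-F_u\Sigma F_u^*\succeq(1-u^2)\Omega\Sigma\Omega^*.$$
*Then $F_u$ is stable.*

*Proof.* Suppose $F_u^*v=\lambda v$ with $v\neq0$ and $|\lambda|\ge1$. Then

$$0\ge(1-|\lambda|^2)\,v^*\Sigma v\ge(1-u^2)\,v^*\Omega\Sigma\Omega^*v,$$

so $\Omega^*v=0$. Thus $F^*v=F_u^*v=\lambda v$, which contradicts the stability of $F$. ∎

**Lemma 2.** *Suppose $F_u$ is stable for all $u\in[-1,1]$, and let $(H_l)$ be a relaxation sequence. Then*

$$\ell(u)=\operatorname{Re}\sum_{l\ge1}\operatorname{tr}\big(H_l^*C_uF_u^{l-1}G_u\big)$$

*satisfies $\ell'(u)\le0$ for $0<u\le1$.*

*Proof.* Work in the Hilbert space of linear maps from $r$-dimensional space into $\mathcal H$, with inner product $\langle X,Y\rangle=\operatorname{tr}X^*Y$. Define

$$\mathcal TY=Y-AYS,\qquad \mathcal RY=AY\Omega,\qquad b=Bg^*,\qquad c=Be^*.$$

Since $S$ is self-adjoint and stable, $\|S\|<1$. Hence $\mathcal T$ is self-adjoint and positive definite, while $\mathcal R$ is skew-adjoint.

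The $l$th power of the map $Y\mapsto AYF_u$ has norm at most $\|F_u^l\|$. Its Neumann series therefore converges to $(\mathcal T-u\mathcal R)^{-1}$. Since

$$\operatorname{tr}(B^*A^lBC_uF_u^lG_u)=\langle BG_u^*,\,A^lBC_uF_u^l\rangle,$$

it follows that

$$\ell(u)=\operatorname{Re}\big\langle b+uc,\ (\mathcal T-u\mathcal R)^{-1}(b-uc)\big\rangle.$$

Let $X$ and $Y$ solve

$$(\mathcal T+u\mathcal R)X=b+uc,\qquad(\mathcal T-u\mathcal R)Y=b-uc. \tag{8}$$

Differentiating the formula for $\ell$ gives

$$\ell'(u)=\operatorname{Re}\big(\langle X,\mathcal RY\rangle-\langle X-Y,c\rangle\big).$$

Subtracting the two equations in (8) gives $\mathcal T(X-Y)+u\mathcal R(X+Y)=2uc$. Take the real part of the inner product of this equation with $X-Y$. Because $\mathcal R$ is skew-adjoint,
$$\operatorname{Re}\langle X-Y,\mathcal R(X+Y)\rangle=2\operatorname{Re}\langle X,\mathcal RY\rangle.$$
Therefore

$$-2u\,\ell'(u)=\langle X-Y,\mathcal T(X-Y)\rangle\ge0. \qquad ∎$$

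Now let $\theta$ be minimal and balanced. The matrix $\Sigma-F_u\Sigma F_u^*-G_uG_u^*$ is a quadratic polynomial in $u$. By the two Gramian equations, it vanishes at $u=\pm1$. Comparing leading coefficients gives

$$\Sigma-F_u\Sigma F_u^*=G_uG_u^*+(1-u^2)(\Omega\Sigma\Omega^*+ee^*). \tag{9}$$

By Lemma 1, every $F_u$ is stable.

Let $\nu(u)=\sum_l\|C_uF_u^{l-1}G_u\|_F^2$, and let $Q_u$ solve $Q_u=F_u^*Q_uF_u+C_u^*C_u$. Then $\nu(u)=\operatorname{tr}(G_u^*Q_uG_u)$. Multiplying (9) by $Q_u$ and taking traces yields

$$\operatorname{tr}(C_u\Sigma C_u^*)=\nu(u)+(1-u^2)\operatorname{tr}\big[Q_u(\Omega\Sigma\Omega^*+ee^*)\big].$$

The left side is quadratic in $u$, equals $\nu(1)$ at $u=\pm1$, and has leading coefficient $\operatorname{tr}(e^*\Sigma e)$. Hence

$$\nu(u)=\nu(1)-(1-u^2)\Big\{\operatorname{tr}(e^*\Sigma e)+\operatorname{tr}\big[Q_u(\Omega\Sigma\Omega^*+ee^*)\big]\Big\}. \tag{10}$$

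Finally, $\mathcal L(\theta_u)=\sum_l\|H_l\|_F^2-2\ell(u)+\nu(u)$. Inequality (4) follows from (10) at $u=0$ and from $\ell(0)\ge\ell(1)$. Inequality (5) follows by differentiating (10) at $u=1$, where $Q_1=\Sigma$, and using $\ell'(1)\le0$. ∎

### Proof of Theorem 2

For a system $\theta$ and a bounded matrix sequence $K=(K_l)_{l\ge1}$, define

$$\begin{aligned}
\mathsf b(K)&=\sum_{i\ge1}F^{i-1}GK_i^*, &
\mathsf A(K)&=\sum_{i,j\ge1}F^{i-1}GK_{i+j}^*CF^{j-1},\\
\mathsf c(K)&=\sum_{j\ge1}K_j^*CF^{j-1}, &
\mathsf E(K)&=\sum_{i,j\ge1}F^{i-1}GK_{i+j-1}^*CF^{j-1}.
\end{aligned}$$

Then $\mathsf E=G\mathsf c+F\mathsf A$. With $K$ held fixed, the differential of $\sum_l\operatorname{tr}K_l^*J_l$ is

$$\operatorname{tr}(\mathsf b\,\delta C)+\operatorname{tr}(\mathsf c\,\delta G)+\operatorname{tr}(\mathsf A\,\delta F). \tag{11}$$

**Lemma 3.** *Let $\theta$ be a symmetric system of order $r$, let $H$ be given by (1), and let $\hat H$ be the impulse response of a system of order $r$. Suppose that*
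$$\operatorname{Re}\sum_l\operatorname{tr}\big[(H_l-\hat H_l)^*\delta J_l\big]=0$$
*for every first-order variation of $\theta$, and that $\mathsf E(\hat H)$ is invertible. Then $\hat H$ is a compression of $H$ of order $r$.*

*Proof.* By (11), the matrices $\mathsf b,\mathsf c,\mathsf A$ are the same for $H$ and $\hat H$. So is $\mathsf E=G\mathsf c+F\mathsf A$.

Write $\hat H_l^*=\hat C\hat A^{l-1}\hat B$ with $\hat A$ stable and of size $r\times r$. Set
$$\hat X=\sum_{i\ge0}F^iG\hat C\hat A^i,\qquad \hat Y=\sum_{j\ge0}\hat A^j\hat BCF^j.$$
Then

$$\mathsf E=\hat X\hat Y,\quad \mathsf A=\hat X\hat A\hat Y,\quad \mathsf b=\hat X\hat B,\quad \mathsf c=\hat C\hat Y.$$

The square matrices $\hat X$ and $\hat Y$ are invertible because $\mathsf E$ is. Thus

$$\hat H_l^*=\mathsf c\,(\mathsf E^{-1}\mathsf A)^{l-1}\mathsf E^{-1}\mathsf b.$$

Now compute the same four matrices from $H$. Let $Y=\sum_{j\ge0}A^jBCF^j$. Since $\theta$ is symmetric,

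$$\mathsf E=Y^*Y,\quad \mathsf A=Y^*AY,\quad \mathsf b=Y^*B,\quad \mathsf c=B^*Y.$$

The map $\Pi=Y(Y^*Y)^{-1/2}$ is an isometry. Substituting shows that $\hat H_l^*$ equals the Hermitian matrix (2). ∎

**Part (a).** Put a minimal stationary point in balanced coordinates. The left side of (5) is zero, so $e=0$ and $\Omega=0$. Apply Lemma 3 with $\hat H=J$. Its first hypothesis is stationarity, and $\mathsf E(J)=PQ$ is invertible.

**Part (b).** By Theorem 1, there is a minimizing sequence of symmetric systems. After diagonalizing, each has the form

$$J_l=\sum_{i=1}^dc_i\sqrt{1-a_i^2}\;a_i^{\,l-1}v_iv_i^*,\qquad c_i\ge0,\quad \|v_i\|=1,\quad |a_i|<1.$$

The $d$ summands have norms $c_i$ in $\ell^2$, and their pairwise inner products are nonnegative. Hence $\sum_ic_i^2\le\sum_l\|J_l\|_F^2$, which is bounded along the sequence.

Pass to a subsequence along which all $c_i$, $v_i$, and $a_i$ converge. A summand with $|a_i|\to1$ converges weakly to zero, and the other summands converge in norm. By weak lower semicontinuity of the norm, the limit is a minimizer. Every minimizer is a stationary point, so part (a) gives the stated form. ∎

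### Proof of Theorem 3

Define

$$Z_u=\begin{pmatrix}F_u\\-C_u\end{pmatrix},\qquad
\Lambda=\begin{pmatrix}\Omega\\e^*\end{pmatrix},\qquad
M_u=\begin{pmatrix}\Sigma&G_u\\G_u^*&\Psi_0\end{pmatrix}-Z_u\Sigma Z_u^*,$$

so that $Z_u=Z_0+u\Lambda$. By stochastic balancing, $M_1$ and $M_{-1}$ are the matrices (6) for $\theta_1$ and $\theta_{-1}$. Both are positive semidefinite. Since $M_u$ is quadratic in $u$,

$$M_u=\bar M_u+(1-u^2)\Lambda\Sigma\Lambda^*,\qquad
\bar M_u=\tfrac{1+u}2M_1+\tfrac{1-u}2M_{-1}\succeq0. \tag{12}$$

The upper left block of (12) and Lemma 1 show that every $F_u$ is stable.

Let $\Psi^{(u)}(z)$ be the function $\Psi$ built from $(\Psi_0,\theta_u)$. Set

$$V_u(z)=\big(-C_u(zI-F_u)^{-1},\ \ I\big),\qquad \Delta_u=V_u\Lambda,$$

so that $\Delta_1=\Delta$. Direct multiplication gives $V_uZ_u=-zC_u(zI-F_u)^{-1}$. It follows that $V_uM_uV_u^*=\Psi^{(u)}$ on the circle, and hence

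$$\Psi^{(u)}=\Xi_u+(1-u^2)\Delta_u\Sigma\Delta_u^*,\qquad \Xi_u=V_u\bar M_uV_u^*\succeq0. \tag{13}$$

**Positivity.** Let $|u|<1$ and $|z|=1$, and suppose $v^*\Psi^{(u)}(z)v=0$. Write the row vector $v^*V_u(z)$ as $\xi=(\xi_1,v^*)$. By (12) and (13), $\xi M_1\xi^*=0$ and $\xi\Lambda=0$.

The second equality gives $\xi Z_1=\xi Z_u=z\xi_1$, that is, $\xi_1F-v^*C=z\xi_1$. Hence $\xi=v^*V_1(z)$, and $v^*\Psi(z)v=\xi M_1\xi^*=0$. This forces $v=0$. So $(\Psi_0,\theta_u)$ is a model.

**The determinant term.** Let $h(u)=\int\log\det\Psi^{(u)}$. The rectangular matrix function $U=V_u\bar M_u^{1/2}$ is analytic for $1\le|z|\le\infty$, and $UU^*=\Xi_u$ on the circle. By the Cauchy–Binet formula, $\det UU^*$ is a sum of squared moduli of analytic functions. Its logarithm is therefore subharmonic, which gives

$$\int\log\det\Xi_u\ \ge\ \log\det\big(U(\infty)U(\infty)^*\big).$$

The matrix $U(\infty)U(\infty)^*$ is the lower right block of $\bar M_u$. It is a convex combination of the lower right blocks of $M_1$ and $M_{-1}$. By Fact 1, these two blocks have log-determinants $h(1)$ and $h(-1)$. The two values are equal because $\Psi^{(-1)}$ is the transpose of $\Psi$. Concavity of $\log\det$ now gives
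$$\int\log\det\Xi_u\ge h(1).$$

Concavity also gives

$$\log\det\Xi_u\le\log\det\Psi^{(u)}+\operatorname{tr}\big[(\Psi^{(u)})^{-1}(\Xi_u-\Psi^{(u)})\big].$$

Combining the last two displays with (13),

$$h(u)-h(1)\ \ge\ (1-u^2)\int\operatorname{tr}\big[(\Psi^{(u)})^{-1}\Delta_u\Sigma\Delta_u^*\big]. \tag{14}$$

**Conclusion.** Apply Lemma 2 with $H_l=\Gamma_l$. By (3),
$$\mathcal K(\Psi_0,\theta_u)=\tfrac12\operatorname{tr}\Gamma_0\Psi_0-\ell(u)-\tfrac12h(u).$$
Since $\ell(0)\ge\ell(1)$ and $h(0)\ge h(1)$, the first inequality of the theorem follows. Dividing (14) by $1-u$ and letting $u\uparrow1$ gives
$$-h'(1)\ge2\int\operatorname{tr}(\Psi^{-1}\Delta\Sigma\Delta^*).$$
Together with $\ell'(1)\le0$, this proves (7). ∎

### Proof of Theorem 4

**Part (a).** Take the stationary point to be minimal, of order $r$, and stochastically balanced. By (7), $\Delta$ vanishes identically. Its value at infinity gives $e=0$. Its other Laurent coefficients give $CF^j\Omega=0$ for all $j\ge0$, so $\Omega=0$ by observability. Thus $\theta$ is symmetric.

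The differential of the loss is

$$\delta\mathcal K=\frac12\int\operatorname{tr}\big[(\Phi-\hat\Phi)\,\delta\Psi\big]
=\frac12\operatorname{tr}\big[(\Gamma_0-\hat\Gamma_0)\,\delta\Psi_0\big]-\sum_{l\ge1}\operatorname{tr}\big[(\Gamma_l-\hat\Gamma_l)^*\delta J_l\big].$$

Stationarity therefore gives $\hat\Gamma_0=\Gamma_0$ and the first hypothesis of Lemma 3, with $H_l=\Gamma_l$ and $\hat H_l=\hat\Gamma_l$. By Fact 1, $\hat\Phi=W^{-*}W^{-1}$, where $W^{-1}$ has a stable realization of order $r$. Hence $(\hat\Gamma_l)_{l\ge1}$ is the impulse response of a system of order $r$.

It remains to show that $\mathsf E(\hat\Gamma)$ is invertible. Let $R=(zI-F)^{-1}$. Comparing Fourier coefficients gives

$$\mathsf E(\hat\Gamma)=\int zRG\,\hat\Phi\,CR.$$

On the circle, (6) implies $RLL^*R^*=P+RFP+PF^*R^*$. It also gives $G=LN^*-FPC^*$. Therefore

$$RLW^*=R(LN^*-FPC^*)-P(I+F^*R^*)C^*=RG-\bar zPR^*C^*.$$

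Substituting for $RG$,

$$\mathsf E(\hat\Gamma)=\int zRLW^{-1}CR+P\int R^*C^*\hat\Phi\,CR.$$

The first integrand is analytic for $1\le|z|\le\infty$ and vanishes at infinity, so its average is zero. The last integral is positive definite because $\hat\Phi\succ0$ and $(C,F)$ is observable. Thus $\mathsf E(\hat\Gamma)$ is invertible, and Lemma 3 applies. All $\hat\Gamma_l$ are then symmetric, which for a stationary Gaussian process is time-reversibility.

**Part (b).** By Theorem 3, there is a minimizing sequence of models of the form

$$\Psi(z)=\Psi_0-\sum_{i=1}^d\varphi_{s_i}(z)\,g_ig_i^*,\qquad \varphi_s(z)=2\operatorname{Re}\frac1{z-s},\quad |s_i|<1. \tag{15}$$

Since $\Phi\succeq cI$, there is a constant $c'$ such that

$$\operatorname{tr}\Phi\Psi-\log\det\Psi\ge\tfrac c2\operatorname{tr}\Psi-c'. \tag{16}$$

Hence $\Psi_0=\int\Psi$ is bounded along the sequence. So is $\sum_ig_ig_i^*$, which up to sign is a Fourier coefficient of $\Psi\succeq0$. Pass to a subsequence along which $\Psi_0$, the $g_i$, and the $s_i$ converge.

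For $z\ne\pm1$ on the circle, $\varphi_s(z)$ is continuous in $s\in[-1,1]$, and $\varphi_{\pm1}(z)=\mp1$ is constant. The sequence therefore converges almost everywhere to a function $\Psi^\infty\succeq0$ that is again of the form (15). By (16) and Fatou's lemma, its loss is at most the infimum.

Suppose $\Psi^\infty(z_0)$ is singular for some $|z_0|=1$, with null vector $v$. The nonnegative smooth function $v^*\Psi^\infty(z)v$ is then $O(|z-z_0|^2)$, so $\int\operatorname{tr}(\Psi^\infty)^{-1}=\infty$. For $\varepsilon>0$, the function $\Psi^\infty+\varepsilon I$ defines a $d$-state model. Concavity of $\log\det$ gives

$$\mathcal K(\Psi^\infty+\varepsilon I)-\mathcal K(\Psi^\infty)\le\frac\varepsilon2\Big[\operatorname{tr}\Gamma_0-\int\operatorname{tr}(\Psi^\infty+\varepsilon I)^{-1}\Big].$$

By monotone convergence, the right side is negative for small $\varepsilon$. This produces a model with loss below the infimum, a contradiction. Hence $\Psi^\infty\succ0$ on the circle, and $\Psi^\infty$ is a minimizer. ∎

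### Proof of Corollaries 1 and 2

The spectral density of a completely monotone process satisfies

$$\Phi(z)=\int_{[0,1)}\frac{1-x^2}{|z-x|^2}\,d\mu(x)\ \succeq\ \int_{[0,1)}\frac{1-x}{1+x}\,d\mu(x)\ \succ\ 0.$$

Let $\mathcal H$ be the $L^2$ space of the restriction of $\mu$ to $(0,1)$. Let $A$ be multiplication by $x$, and let $D$ send a vector to the corresponding constant function. Then $\Gamma_l=D^*A^lD$ for $l\ge1$, and $D^*D\preceq\Gamma_0$. Thus (1) holds with $B=A^{1/2}D$, and both parts of Theorem 4 apply.

Both $A$ and $I-A$ are positive and injective. The eigenvalues $a_i$ of $\Pi^*A\Pi$ therefore lie in $(0,1)$. Diagonalizing (2) gives $\hat\Gamma_l=\sum_ia_i^lq_iq_i^*$ for $l\ge1$, where

$$\sum_iq_iq_i^*=D^*\big[A^{1/2}\Pi(\Pi^*A\Pi)^{-1}\Pi^*A^{1/2}\big]D.$$

The operator in brackets is an orthogonal projection, so $\sum_iq_iq_i^*\preceq\Gamma_0=\hat\Gamma_0$. Giving $v_t$ the covariance $\Gamma_0-\sum_iq_iq_i^*$ reproduces all the autocovariances of the model. This proves Corollary 1.

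Theorem 4 holds for any representation (1) of the target, so $a_i\le\lambda_i$ follows from the min–max principle. For any vector $v$, the spectral theorem gives

$$\begin{aligned}
\sum_{l\ge1}v^*\hat\Gamma_lv
&=\max_{x\in\operatorname{ran}\Pi}\big\{2\langle Bv,x\rangle-\langle x,(I-A)x\rangle\big\}\\
&\le\sup_{x\in\mathcal H}\big\{2\langle Bv,x\rangle-\langle x,(I-A)x\rangle\big\}
=\sum_{l\ge1}v^*\Gamma_lv.
\end{aligned}$$

Since $\hat\Gamma_0=\Gamma_0$, Corollary 2 follows. ∎

### Proof of Proposition 1

The map

$$H(s)\ \longmapsto\ \frac{\sqrt2}{z+1}\,H\!\left(\frac{z-1}{z+1}\right)$$

is an isometry from $H_2$ of the half-plane onto the space of series $\sum_{l\ge1}H_lz^{-l}$ with square-summable coefficients. It sends $C(sI+F)^{-1}G$ to the transfer function of

$$\big((I-F)(I+F)^{-1},\ G,\ \sqrt2\,C(I+F)^{-1}\big).$$

This correspondence is a diffeomorphism between stable continuous-time and stable discrete-time realizations of each order. It therefore preserves stationary points.

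The map sends $(s+\lambda)^{-1}$ to $\sqrt2(1+\lambda)^{-1}(z-a)^{-1}$, where $a=(1-\lambda)/(1+\lambda)$. So it carries the target to a relaxation sequence. It also matches the systems in the proposition with the symmetric discrete-time systems. Theorems 1 and 2 now give the result. ∎

### Proof of Proposition 2

Write $F_{k,u}=S_k+u\Omega_k$. Identity (9) holds with sums over $k$, by the same argument as before. Only Lemmas 1 and 2 need to be adapted.

For Lemma 1, let $|u|<1$ and suppose the positive map $V\mapsto\sum_kF_{k,u}^*VF_{k,u}$ has spectral radius $\rho\ge1$. By the Perron–Frobenius theorem for the semidefinite cone, it has an eigenvector $V\succeq0$, $V\neq0$, with eigenvalue $\rho$. Pairing (9) with $V$ gives

$$0\ge(1-\rho)\operatorname{tr}V\Sigma\ge(1-u^2)\sum_k\operatorname{tr}(V\Omega_k\Sigma\Omega_k^*).$$

Hence $V\Omega_k=0$ for every $k$. It follows that $\sum_kF_k^*VF_k=\rho V$, which contradicts the stability of the original system.

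For Lemma 2, replace the map $Y\mapsto AYF_u$ by $Y\mapsto\sum_kA_kYF_{k,u}$. Write $A_w$ and $F_{w,u}$ for the products along a word $w$. By the Cauchy–Schwarz inequality, the $l$th power of this map has norm at most

$$\Big(\sum_{|w|=l}\|A_w\|_F^2\Big)^{1/2}\Big(\sum_{|w|=l}\|F_{w,u}\|_F^2\Big)^{1/2}.$$

This bound decays geometrically because both systems are stable. The Neumann series therefore converges, and it represents $\sum_w\operatorname{tr}H_w^*J_w$ as before. At $u=0$ the map is self-adjoint with spectral radius less than one, so $\mathcal T$ is positive definite. The operator $\mathcal RY=\sum_kA_kY\Omega_k$ is skew-adjoint.

The rest of the proofs of Lemma 2 and Theorem 1 is unchanged. At a stationary point, (5) forces $e=0$ and $\Omega_k=0$ for every $k$. ∎
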